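# A short proof of the Jones–Ward theorem on conical limit sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\mathbb H$ the upper half-plane. Write $|E|$ for Lebesgue measure on $\mathbb R$ or $\mathbb T$, normalized so that $|\mathbb T|=1$. If a group $G$ acts discontinuously on $\mathbb D$, its *conical limit set* consists of the non-tangential limits of orbit points:
$$L_c(G)=\bigcup_{a=2}^{\infty}\big\{\xi\in\mathbb T:\ |\xi-p|\le a(1-|p|)\ \text{ for infinitely many } p\in G(0)\big\}.\tag{1}$$
Such a group is a *quasiconformal group* if all its elements are $K$-quasiconformal for one $K$. A measure $\mu$ is *doubling* if $\mu(2J)\le C\mu(J)$ for a fixed $C$ and all intervals or arcs $J$.

**Known results.** For Fuchsian groups, $|L_c(G)|$ is $0$ or $1$. This dichotomy goes back to Hopf. In dimensions three and higher it holds for Möbius groups (Sullivan) and also for quasiconformal groups (Garnett–Gehring–Jones, Tukia); see [JW] for references. Jones and Ward proved that it fails for quasiconformal groups on the disc.

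**Theorem A** ([JW, Theorem 1.1]). *For every $\lambda\in[0,1]$ there is a quasiconformal group $G_\lambda$ acting on $\mathbb D$ with $|L_c(G_\lambda)|=\lambda$.*

**Theorem B** ([JW, Theorem 1.2]). *There are a torsion-free Fuchsian group $G$ and a doubling probability measure $\mu$ on $\mathbb T$ with $|L_c(G)|=0$ and $\mu(L_c(G))=1$.*

Their proof uses the group uniformizing the complement of the ternary Cantor set. It is the only proof I know, although I have not been able to search the literature.

**What is new.** We give a short proof of both theorems. Its core is the following general statement.

**Theorem C.** *Let $G$ be any nontrivial normal subgroup of a torsion-free cocompact Fuchsian group $\Gamma$. Then some doubling probability measure $\mu$ on $\mathbb T$ has $\mu(L_c(G))=1$.*

The only geometric input to Theorem C is one compactness argument, Lemma 2. It lets us build the measure on the ordinary $b$-adic grid, using just two weights. This removes the fundamental domains, Whitney decompositions, palm leaves, harmonic measure and $A_\infty$ estimates, irregular grids and moment estimates of [JW].

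Two ideas are taken from [JW]: biasing a measure of Kahane's type [K] towards the orbit and applying a law of large numbers, and the deduction of Theorem A from Theorem B. Moving orbit points by conjugates of fixed elements, as in Lemma 2, is a familiar device in the study of normal subgroups of Kleinian groups. No result of [JW] is assumed.

**Classical tools.** We use uniformization, the Blaschke condition, the Borel–Cantelli lemma, the strong law of large numbers for coin tosses, and three standard facts.

* **(F1)** [B, §5.3] The limit set of a non-elementary Fuchsian group is contained in every nonempty closed invariant subset of $\widehat{\mathbb C}$. For a cocompact group, the limit set is the whole circle.
* **(F2)** [BA] An orientation-preserving homeomorphism $f$ of $\mathbb R$ (or $\mathbb T$) extends to a quasiconformal self-map of $\mathbb H$ (or $\mathbb D$) if and only if the measure $E\mapsto|f(E)|$ is doubling.
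* **(F3)** [AIM, Chapter 3] A quasiconformal homeomorphism $\varphi$ of $\mathbb C$ is quasisymmetric: there is an increasing function $\eta:(0,\infty)\to(0,\infty)$ such that, for distinct $z,\xi,w$,
$$\frac{|\varphi(z)-\varphi(\xi)|}{|\varphi(z)-\varphi(w)|}\le\eta\left(\frac{|z-\xi|}{|z-w|}\right).$$

## 2. The group

**Lemma 1.** *Some torsion-free cocompact Fuchsian group $\Gamma$ has a nontrivial normal subgroup $G$ with $|L_c(G)|=0$.*

*Proof.* Let $S_0$ be a closed Riemann surface of genus two. Slit two copies of $S_0$ along the same segment in a coordinate disc, and glue them crosswise. This gives a closed Riemann surface $S$ of genus four and a holomorphic branched double cover $P:S\to S_0$. Write $S=\mathbb D/\Gamma$, identify $\Gamma$ with $\pi_1(S)$, and put
$$G=\ker\big(P_*:\pi_1(S)\to\pi_1(S_0)\big).$$
The preimage of the slit is a simple closed curve with genus two on each side, so it is not null-homotopic. Its image in $S_0$ lies in the slit and is null-homotopic. Hence $G$ is nontrivial.

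The map $P$ lifts to a nonconstant holomorphic map $F:\mathbb D\to\mathbb D$ of universal covers, with $F\circ\gamma=P_*(\gamma)\circ F$ for $\gamma\in\Gamma$. The bounded function $F-F(0)$ therefore vanishes on $G(0)$, and the Blaschke condition gives
$$\sum_{p\in G(0)}(1-|p|)<\infty.$$
So for each $a$, the arcs $\{\xi\in\mathbb T:|\xi-p|\le a(1-|p|)\}$, $p\in G(0)$, have summable lengths. By (1) and Borel–Cantelli, $|L_c(G)|=0$. ∎

Theorem B follows from Lemma 1 and Theorem C, which we now prove.

## 3. The highest orbit point above an interval

Let $G$ and $\Gamma$ be as in Theorem C. We pass to $\mathbb H$ by the Cayley transform, which preserves non-tangential convergence and null sets. Thus $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$, and the orbit is $\mathcal O=G(i)$.

Since $G$ is infinite and normal, its limit set is nonempty and $\Gamma$-invariant. By (F1) it is all of $\mathbb R\cup\{\infty\}$. Applying (F1) to $G$ now gives:
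$$\text{the closure of every $G$-orbit in $\widehat{\mathbb C}$ contains $\mathbb R\cup\{\infty\}$.}\tag{2}$$

For a compact interval $I\subset\mathbb R$, put
$$Q(I)=\{x+iy:\ x\in I,\ 0<y\le|I|\},\qquad m(I)=\max\{\operatorname{Im}p:\ p\in\mathcal O\cap Q(I)\}.$$
The maximum exists by (2) and the discreteness of $G$, and $0<m(I)\le|I|$.

**Lemma 2.** *There is $c\in(0,1)$ such that $m(J)\ge c\,m(I)$ whenever $J$ is the left, middle or right third of an interval $I$.*

*Proof.* It suffices to treat each of the three positions separately. Let $J_0$ be the corresponding third of $[0,1]$, let $U\subset\mathbb C$ be the open disc with diameter $J_0$, and let $Q_0=[0,1]+i[0,1]$. We claim that there is a compact set $B\subset\mathrm{PSL}_2(\mathbb R)$ such that
$$\text{for all } A\in \mathrm{PSL}_2(\mathbb R)\text{ and } q\in Q_0,\ \text{ some } h\in B\cap A^{-1}GA \text{ has } h(q)\in U.\tag{3}$$

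By cocompactness, $\mathrm{PSL}_2(\mathbb R)=\Gamma C$ for some compact set $C$. By normality, $A^{-1}GA$ depends only on the coset $\Gamma A$. So we need only consider $A\in C$. By (2), the $G$-orbit of $A(q)$ meets $A(U)$. Hence the relatively open sets
$$\{(A,q)\in C\times Q_0:\ A^{-1}gA(q)\in U\},\qquad g\in G,$$
cover the compact space $C\times Q_0$. Finitely many elements $g_1,\dots,g_k$ suffice, and $B=\{A^{-1}g_jA: A\in C,\ 1\le j\le k\}$ satisfies (3).

The matrices $h=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in B$ have bounded entries. So for some $c\in(0,1)$,
$$\operatorname{Im}h(q)=\frac{\operatorname{Im}q}{|\gamma q+\delta|^2}\ge c\operatorname{Im}q\qquad(h\in B,\ q\in Q_0\cap\mathbb H).$$

Now let $A$ be the increasing affine map taking $[0,1]$ to $I$, so that $A(J_0)=J$. Let $p=A(q)$ be a highest orbit point in $Q(I)$, and take $h$ from (3). The point $AhA^{-1}(p)=A(h(q))$ lies in $\mathcal O\cap A(U)\subset Q(J)$. Its height is
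$$|I|\operatorname{Im}h(q)\ge c\,|I|\operatorname{Im}q=c\,m(I).\qquad ∎$$

## 4. Proof of Theorem C

**Step 1: a favoured child.** Fix an integer $\ell\ge1$ with $b=3^\ell\ge 2/c$. For $n\in\mathbb Z$, the intervals of *generation* $n$ are $[jb^{-n},(j+1)b^{-n}]$, $j\in\mathbb Z$. Each has $b$ *children* in the next generation. Put
$$\rho(I)=m(I)/|I|\in(0,1].$$
Applying Lemma 2 a total of $\ell$ times gives
$$\rho(J)\ge c^\ell\rho(I)\quad\text{for every child } J \text{ of } I.\tag{4}$$

Let $M$ be the middle third of $I$, and let $p$ be a highest orbit point in $Q(M)$. Choose a child $I^*\subset M$ of $I$ containing $\operatorname{Re}p$, and call it *favoured*. It is neither the first nor the last child of $I$.

By Lemma 2, $c\,m(I)\le\operatorname{Im}p\le m(I)$. If $\rho(I)\le1/b$, then $\operatorname{Im}p\le|I^*|$, so $p\in Q(I^*)$ and $m(I^*)\ge c\,m(I)$. Since $bc\ge2$, we get
$$\rho(I^*)\ge2\rho(I)\quad\text{whenever }\rho(I)\le 1/b.\tag{5}$$

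**Step 2: the measure.** Fix $\varepsilon\in(0,1/b)$ so small that $\theta=(b-1)\varepsilon$ satisfies
$$(1-\theta)\log2+\theta\log c^\ell>0.\tag{6}$$
Starting from an interval $I_0$ of generation $0$, choose $I_0\supset I_1\supset I_2\supset\cdots$ at random as follows. Given the choices so far, $I_{n+1}$ is $I_n^*$ with probability $1-\theta$, and is each other child of $I_n$ with probability $\varepsilon$. These intervals shrink to a point $x$.

Let $\mu_0$ be the sum, over all $I_0$, of the distributions of $x$. All transition probabilities lie in $[\varepsilon,1-\varepsilon]$, and each point arises from at most two sequences. So $\mu_0$ has no atoms, and the mass of an interval of generation $n\ge 0$ is the product of the $n$ probabilities leading to it.

**Step 3: $\mu_0$ is doubling.** We show by induction that adjacent intervals of generation $n$ have masses within a factor $1/\varepsilon$ of each other. For $n\le0$ the masses are equal. For $n\ge1$ the claim is clear if the two intervals have the same parent. Otherwise they are end children of adjacent parents. Neither is favoured, so their masses have the same ratio as those of their parents.

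Given any interval $J$, choose $n\in\mathbb Z$ with $2b^{-n}\le|J|<2b^{1-n}$. Then $J$ contains an interval of generation $n$, and $2J$ is covered by at most $4b+1$ consecutive intervals of that generation, including this one. Hence
$$\mu_0(2J)\le(4b+1)\,\varepsilon^{-4b}\mu_0(J).$$

**Step 4: $\mu_0$-almost every point is conical.** Put $X_n=\log2$ if $I_{n+1}=I_n^*$, and $X_n=\log c^\ell$ otherwise. The first alternative has probability $1-\theta$ whatever the earlier choices were. So the $X_n$ are independent and identically distributed, with positive mean by (6). By the strong law of large numbers, $X_0+\dots+X_n\to+\infty$ almost surely.

Fix such an outcome. If $\rho(I_n)\le1/b$ for all $n\ge N$, then (4) and (5) give
$$\log\rho(I_n)\ge\log\rho(I_N)+X_N+\dots+X_{n-1}\longrightarrow+\infty,$$
which is absurd. So $\rho(I_n)>1/b$ for infinitely many $n$. For these $n$, a highest orbit point $p_n\in Q(I_n)$ satisfies
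$$|p_n-x|\le2|I_n|\le 2b\operatorname{Im}p_n.$$
These points tend to $x$ non-tangentially. Hence $\mu_0(\mathbb R\setminus L_c(G))=0$.

**Step 5: back to the circle.** By (F2), the homeomorphism $t\mapsto\int_0^t d\mu_0$ of $\mathbb R$ extends quasiconformally to $\mathbb H$. By Step 4, it sends $\mathbb R\setminus L_c(G)$ to a Lebesgue null set. Conjugating by the Cayley transform gives a quasiconformal self-map $\psi$ of $\mathbb D$ whose boundary map satisfies $|\psi(L_c(G))|=1$. By (F2) again, $\mu(E)=|\psi(E)|$ is a doubling probability measure on $\mathbb T$, and $\mu(L_c(G))=1$.

This proves Theorem C, and with it Theorem B. ∎

## 5. Proof of Theorem A

Take $G$ from Lemma 1 and $\mu$ from Section 4, and put $\nu=\lambda\mu+(1-\lambda)|\cdot|$. This is a doubling probability measure with $\nu(L_c(G))=\lambda$. It has no atoms and is positive on arcs, so $\nu(E)=|f(E)|$ for some orientation-preserving homeomorphism $f$ of $\mathbb T$.

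By (F2), $f$ extends to a quasiconformal self-map $\varphi$ of $\mathbb D$. After composing with a diffeomorphism that is the identity near $\mathbb T$, we may assume $\varphi(0)=0$. If $\varphi$ is $K$-quasiconformal, then
$$G_\lambda=\varphi G\varphi^{-1}$$
is a discontinuous group of $K^2$-quasiconformal maps of $\mathbb D$, and $G_\lambda(0)=\varphi(G(0))$.

Reflection in $\mathbb T$ extends $\varphi$ to a quasiconformal homeomorphism of $\mathbb C$. Given $z\in\mathbb D$ and $\xi\in\mathbb T$, choose $w\in\mathbb T$ with $|\varphi(z)-\varphi(w)|=1-|\varphi(z)|$. We may take $\eta\geq1$ in (F3), which covers the case $w=\xi$. Since $|z-w|\ge1-|z|$,
$$\frac{|\varphi(z)-\varphi(\xi)|}{1-|\varphi(z)|}\le\eta\left(\frac{|z-\xi|}{1-|z|}\right).$$
Thus $\varphi$ preserves non-tangential convergence, and so does $\varphi^{-1}$ by the same argument. Therefore $L_c(G_\lambda)=f(L_c(G))$, and
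$$|L_c(G_\lambda)|=\nu(L_c(G))=\lambda.\qquad ∎$$

## 6. A remark on dimension

This remark is not used above. Jones and Ward observe, by citing a theorem of Fernández, that their conical limit set has Hausdorff dimension less than one. The same holds for the group $G$ of Lemma 1.

Every loop in $S_0$ can be pushed off the slit and lifted to one sheet. So $\Gamma/G\cong\pi_1(S_0)$, which is non-amenable. By Brooks [Br], a normal cover of a closed Riemannian manifold with non-amenable deck group has bottom of the spectrum $\lambda_0>0$. By the Elstrodt–Patterson–Sullivan formula [S], $\lambda_0(\mathbb D/G)=\delta(1-\delta)$ whenever the exponent of convergence $\delta$ of $G$ is at least $1/2$. Hence $\delta<1$.

For $\delta<s<1$ we have $\sum_{p\in G(0)}(1-|p|)^s<\infty$. By (1), the $s$-dimensional Hausdorff measure of $L_c(G)$ is then zero.
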